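\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The fixed point property for holomorphic mappings on strictly convex domains in superreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A question going back to work of Hayden and Suffridge from 1976 asks whether a continuous self-mapping of the closed unit ball of a reflexive complex Banach space, holomorphic in the interior, has a fixed point. This was known for Hilbert balls and their finite products. We prove it for all uniformly convex spaces and, more generally, for all bounded strictly convex domains in superreflexive spaces and their finite products. No compactness of the mapping is assumed. For an arbitrary bounded convex domain in a superreflexive space we show that a mapping without interior fixed points leaves invariant a closed convex subset of the boundary.
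\end{abstract}

\section{Introduction}

Brouwer's theorem fails in infinite dimensional spaces, and it is natural to ask whether holomorphy restores it. Let $B$ be the open unit ball of a complex Banach space $X$ and let $f\colon\bar B\to\bar B$ be continuous, and holomorphic in $B$. If $f(B)$ stays at a positive distance from the sphere, then $f$ has a fixed point by the theorem of Earle and Hamilton \cite{EH}. In general some assumption on $X$ is needed, as the mapping $x\mapsto(1/2,x_1,x_2,\dots)$ of the ball of $c_0$ shows. Hayden and Suffridge proved in \cite{HS1} that automorphisms of the Hilbert ball have fixed points in $\bar B$. In \cite{HS2} they showed that if $X$ is separable and reflexive, then $e^{i\theta}f$ has a fixed point for almost every $\theta$. This leaves the question of whether $f$ itself has one (see the survey of Harris \cite{Ha}).

Goebel, S\c{e}kowski and Stachura \cite{GSS} answered the question for Hilbert spaces (see also \cite{GR}), and Kuczumow and Stachura \cite{KS} did so for finite products of Hilbert balls. Recently Mackey and Mellon \cite{MM} treated certain automorphisms of the ball of a spin factor. All these balls are homogeneous, and their invariant distances are given by explicit formulas. For other domains the results known to us require either an orbit which stays away from the boundary (see \cite{Bu1,KRS}) or a compact or condensing mapping (see \cite{BKR,Bu2}). To our knowledge the question has not been decided even for $\ell_p$, $1<p<\infty$, $p\ne2$. The recently announced fixed point theorem for reflexive spaces \cite{OAI} does not apply, because holomorphic mappings need not be nonexpansive in norm.

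Our aim is to answer the question affirmatively for every superreflexive space with a strictly convex norm, in particular for every uniformly convex space. The proof works for bounded convex domains, and it also covers finite products of strictly convex domains and norms with the Kadec--Klee property. We do not decide the question for an arbitrary reflexive norm. We do show that on each separable reflexive space the answer is affirmative for a dense set of equivalent norms.

A holomorphic mapping is nonexpansive for the Kobayashi distance, in which the domain is unbounded. We follow the plan by which Piatek \cite{P} treated unbounded subsets of CAT($-1$) spaces. The mapping is approximated by contractions. If their fixed points escape to infinity, they are replaced by points at a bounded distance from the base point, by means of estimates which do not deteriorate with the distance. Our domains satisfy no curvature bound, and we obtain such estimates from the Schwarz lemma. We combine them with Kirk's method of minimal invariant sets \cite{Kirk}. The main new point is that, inside a minimal set, arbitrarily many of the balls centred at the escaping points have a common point, although none of these balls contains the base point. We also use weak limits of analytic discs, as in \cite{Ku}, and Bruck's family of mappings which asymptotically fix a given sequence \cite{Br}. That family appears in \cite{OAI} as well, where the final contradiction also comes from one vector on which many functionals are large.

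Section 2 collects the facts we need about the Kobayashi distance and the geometry of Banach spaces. Section 3 contains five lemmas, of which the first three suffice for the main theorem. In Section 4 we prove this theorem and its corollaries, and we locate the boundary fixed point in the uniformly convex case.

\section{Preliminaries}

Throughout, $X$ is a complex Banach space, $B$ is its open unit ball and $D\subset X$ is a bounded convex domain. We call $D$ {\it strictly convex} if $\partial D$ contains no nondegenerate segment. The symbols $\dist$ and $\diam$ always refer to the norm. We write $\Delta$ for the unit disc and $\omega$ for its Poincar\'e distance, so that $\omega(0,s)=\operatorname{artanh}s$ for $0\le s<1$. The Kobayashi distance of $D$ is denoted by $k$. Holomorphic mappings do not increase Kobayashi distances, and $k(0,x)=\operatorname{artanh}\|x\|$ when $D=B$.

\begin{pro}{\bf (compare \cite{KRS})}\label{basic}
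Let $x,y,x',y'\in D$.
\begin{enumerate}
\item[\emph{(i)}] If $\tanh k(x,y)<s<1$, there is a holomorphic $\varphi\colon\Delta\to D$ with $\varphi(0)=x$ and $\varphi(s)=y$.
\item[\emph{(ii)}] $k(x,y)$ is the supremum of $\omega(0,u(y))$ over all holomorphic $u\colon D\to\Delta$ with $u(x)=0$.
\item[\emph{(iii)}] For $0\le t\le1$,
$$k\big((1-t)x+tx',(1-t)y+ty'\big)\le\max\{k(x,y),k(x',y')\}.$$
\item[\emph{(iv)}] $\|x-y\|/\diam D\le\tanh k(x,y)\le\|x-y\|/\dist(x,\partial D)$. A subset of $D$ is $k$-bounded if and only if it lies at a positive distance from $\partial D$.
\item[\emph{(v)}] If $g\colon D\to D$ is holomorphic and $g(D)$ lies at a positive distance from $\partial D$, then $g$ has a unique fixed point, and every orbit of $g$ converges to it.
\item[\emph{(vi)}] If a holomorphic mapping of a domain into $\bar D$ takes a value in $\partial D$, then its range lies in a closed convex subset of $\partial D$.
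\end{enumerate}
\end{pro}

Items (i) and (ii) are Lempert's theorem \cite{Le}, in the infinite dimensional form of \cite{DTV}, and (v) is the Earle--Hamilton theorem. Item (vi) is the maximum principle applied to a supporting functional. By (iii) and (iv), closed $k$-balls are convex and closed in $X$.

Next we describe {\it weak limits of discs}. Let $X$ be reflexive, let $\mathcal U$ be a free ultrafilter on $\mathbb N$, and let $\varphi_j\colon\Delta\to D$ be holomorphic, with $\varphi_j(0)$ independent of $j$. Define $\varphi(\zeta)\in\bar D$ as the weak limit of $\varphi_j(\zeta)$ along $\mathcal U$. By Montel's theorem, $\ell\circ\varphi_j\to\ell\circ\varphi$ locally uniformly along $\mathcal U$ for each $\ell\in X^*$. Hence $\varphi$ is holomorphic, and $\varphi(\Delta)\subset D$ by (vi). For the same reason, if $s_j\to s\in\Delta$, then
\begin{equation}\label{weak}
\varphi_j'(0)\to\varphi'(0),\qquad \varphi_j(s_j)\to\varphi(s)\qquad\mbox{weakly along }\mathcal U.
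\end{equation}

\begin{df}
A Banach space has the Banach--Saks property if each bounded sequence has a subsequence whose arithmetic means converge in norm.
\end{df}

A superreflexive space, that is, a space with an equivalent uniformly convex norm, is reflexive, and both the space and its dual have the Banach--Saks property (see \cite{Be}). We will use the following consequence of a theorem of Erd\H{o}s and Magidor.

\begin{pro}{\bf (see \cite{EM})}\label{EMpro}
In a space with the Banach--Saks property, each bounded sequence has a subsequence such that the arithmetic means of all its further subsequences converge in norm to one and the same limit.
\end{pro}

\begin{df}
The norm of $X$ is weakly uniformly convex if $x_n-y_n\to0$ weakly whenever $x_n,y_n\in\bar B$ and $\|x_n+y_n\|\to2$. It has the Kadec--Klee property if each sequence of unit vectors which converges weakly to a unit vector converges in norm.
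\end{df}

\section{Technical lemmas}

We start with a convenient form of the classical Schwarz lemma.

\begin{lem}\label{schwarz}
If $b\colon\Delta\to\Delta$ is holomorphic, $b(0)=0$ and $0<s<1$, then
$$\omega(0,b(s))\le\omega(0,s)-\frac s4\,\big(1-|b'(0)|\big).$$
\end{lem}

{\bf Proof.}
Put $\lambda=|b'(0)|$. The Schwarz--Pick lemma for $b(\zeta)/\zeta$ gives $|b(s)|\le s(s+\lambda)/(1+\lambda s)$. Therefore
$$
\frac{1+|b(s)|}{1-|b(s)|}\le\frac{1+2\lambda s+s^2}{1-s^2}
=\frac{1+s}{1-s}\left(1-\frac{2(1-\lambda)s}{(1+s)^2}\right).
$$
It remains to take logarithms and to use $\log(1-t)\le-t$ and $(1+s)^2\le4$. $\square$

\vskip3mm

Linear segments are usually not geodesics for $k$. Nevertheless, moving along a segment reduces the distance to its endpoint by a definite amount.

\begin{lem}\label{mid}
If $x,y\in D$ and $k(x,y)\ge1$, then
$$k\Big(\frac{x+y}2,y\Big)\le k(x,y)-\frac1{16}.$$
\end{lem}

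{\bf Proof.}
Let $\tanh k(x,y)<s<1$, so that $s>1/2$. Take a holomorphic $\varphi\colon\Delta\to D$ with $\varphi(0)=y$ and $\varphi(s)=x$, and any holomorphic $u\colon D\to\Delta$ with $u(y)=0$. The function $b(\zeta)=u\big((y+\varphi(\zeta))/2\big)$ satisfies $b(0)=0$ and $|b'(0)|=\frac12|(u\circ\varphi)'(0)|\le\frac12$. By Lemma \ref{schwarz},
$$\omega\Big(0,u\Big(\frac{x+y}2\Big)\Big)\le\omega(0,s)-\frac1{16}.$$
Now take the supremum over $u$ and the infimum over $s$. $\square$

\vskip3mm

The next lemma will replace compactness of the mapping.

\begin{lem}\label{helly}
Let $X$ be reflexive and let $X^*$ have the Banach--Saks property. Let $C_1,C_2,\dots$ be nonempty convex subsets of a separable, bounded, closed and convex set $M\subset X$. Suppose that each infinite subset of $\mathbb N$ contains finite sets $F$ of arbitrarily large cardinality with $\bigcap_{n\in F}C_n\ne\emptyset$. Then there is $\xi\in M$ with $\liminf_n\dist(\xi,C_n)=0$.
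\end{lem}

{\bf Proof.}
The hypothesis is inherited by subsequences of $(C_n)$. The functions $\dist(\cdot,C_n)$ are convex, $1$-Lipschitz and uniformly bounded on the separable set $M$. So we may assume that they converge on $M$, uniformly on compact subsets. The limit is convex and continuous, hence it attains its minimum $c$ on the weakly compact set $M$. We have to show that $c=0$.

Suppose that $c>0$. Let $(w_i)$ be dense in $M$ and put $E_n=\conv\{w_1,\dots,w_n\}$. After passing to a subsequence of $(C_n)$ we have $\dist(E_n,C_n)\ge c/2$ for all $n$. The Hahn--Banach theorem gives $\ell_n\in X^*$ of norm one with
\begin{equation}\label{sep}
\re\ell_n(p-w)\ge c/2,\qquad p\in C_n,\ w\in E_n.
\end{equation}
By Proposition \ref{EMpro} there are $\ell\in X^*$ and an infinite $I\subset\mathbb N$ such that the means of each subsequence of $(\ell_n)_{n\in I}$ converge to $\ell$ in norm. Choose nonempty finite sets $F_j\subset I$ and points $p_j\in\bigcap_{n\in F_j}C_n$ with
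$$\min F_{j+1}>\max F_j,\qquad |F_{j+1}|\ge j\,(|F_1|+\dots+|F_j|).$$
Considering the subsequence indexed by $\bigcup_jF_j$, we see that $|F_j|^{-1}\sum_{n\in F_j}\ell_n\to\ell$ in norm. Fix $i$ and average \eqref{sep} over $n\in F_j$, with $p=p_j$, $w=w_i$ and $j$ large. Since $M$ is bounded, letting $j\to\infty$ gives
$$\sup_M\re\ell\ge\re\ell(w_i)+c/2.$$
This cannot hold for all $i$, because $(w_i)$ is dense in $M$. $\square$

\vskip3mm

The last two lemmas concern $D=B$ and are needed only for Theorems \ref{wur} and \ref{wolff}. The first is a counterpart of \cite[Lemma 3.2]{P}. It expresses a strict convexity of $k$-balls which persists when their centres go to infinity. For centres in a bounded region compare \cite{Bu1}.

\begin{lem}\label{strict}
Let the norm of $X$ be weakly uniformly convex, let $x,x',y_n\in B$ and put $m=(x+x')/2$. If
$$\max\{k(x,y_n),k(x',y_n)\}-k(m,y_n)\to0,$$
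then $x=x'$.
\end{lem}

{\bf Proof.}
Suppose that $x\ne x'$. Define $s_n$ by $\omega(0,s_n)=\max\{k(x,y_n),k(x',y_n)\}+1/n$. Then $s_n\ge\tanh(k(x,x')/2)>0$. Choose holomorphic $\varphi_n,\psi_n\colon\Delta\to B$ with
$$\varphi_n(0)=x,\qquad\psi_n(0)=x',\qquad\varphi_n(s_n)=\psi_n(s_n)=y_n,$$
and holomorphic $u_n\colon B\to\Delta$ with $u_n(m)=0$ and $\omega(0,u_n(y_n))\ge k(m,y_n)-1/n$. Put $\chi_n=(\varphi_n+\psi_n)/2$ and $b_n=u_n\circ\chi_n$.

Lemma \ref{schwarz} shows that $|b_n'(0)|\to1$, so $|b_n(\zeta)|\to|\zeta|$ locally uniformly. Hence there are radii $\rho_n<1$ with $\min_{|\zeta|=\rho_n}|b_n(\zeta)|\to1$. As $k(m,\chi_n(\zeta))\ge\omega(0,b_n(\zeta))$, also $\min_{|\zeta|=\rho_n}\|\chi_n(\zeta)\|\to1$. Given $\ell\in X^*$, the maximum principle provides $\zeta_n$ with $|\zeta_n|=\rho_n$ and
$$|\ell(x-x')|\le|\ell(\varphi_n(\zeta_n)-\psi_n(\zeta_n))|.$$
The right-hand side tends to $0$ by weak uniform convexity. Thus $x=x'$, a contradiction. $\square$

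\begin{lem}\label{visible}
Let $X$ be uniformly convex, $x_n,z_n\in B$ and $A\ge0$. If $\|x_n\|\to1$ and $k(x_n,z_n)\le k(0,z_n)+A$ for all $n$, then $\|x_n-z_n\|\to0$.
\end{lem}

{\bf Proof.}
Fix $\varepsilon>0$. If $k(p,q)\le k(0,q)-L$, then the midpoint $m$ of $p$ and $q$ satisfies $k(m,q)\le k(p,q)$, so $\|m\|\ge\tanh L$. By uniform convexity we may therefore fix $L>0$ such that
\begin{equation}\label{close}
k(p,q)\le k(0,q)-L\quad\Longrightarrow\quad\|p-q\|\le\varepsilon.
\end{equation}
Take holomorphic $\varphi_n\colon\Delta\to B$ with $\varphi_n(0)=x_n$, $\varphi_n(s_n)=z_n$ and $\omega(0,s_n)\le k(x_n,z_n)+1$. Let $p_n$ be the value of $\varphi_n$ at $\min\{s_n,\tanh(A+L+1)\}$. Either $p_n=z_n$, or
$$k(p_n,z_n)\le\omega(0,s_n)-(A+L+1)\le k(0,z_n)-L.$$
In both cases $\|p_n-z_n\|\le\varepsilon$. Moreover $k(p_n,x_n)\le A+L+1$ and $k(0,x_n)\to\infty$, so \eqref{close} gives $\|p_n-x_n\|\le\varepsilon$ for large $n$. $\square$

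\section{Main result}

A set $E$ will be called {\it invariant} if $f(E)\subset E$.

\begin{thm}\label{main}
Let $X$ be a superreflexive complex Banach space or, more generally, a reflexive one whose dual has the Banach--Saks property. Let $D\subset X$ be a bounded convex domain and let $f\colon\bar D\to\bar D$ be continuous, and holomorphic in $D$. Then $f$ has a fixed point in $D$, or $\partial D$ contains a nonempty closed convex invariant set. In particular, if $D$ is strictly convex, then $f$ has a fixed point in $\bar D$.
\end{thm}

{\bf Proof.}

Suppose that neither alternative holds. Then $f(D)\subset D$. Indeed, otherwise Proposition \ref{basic}(vi) and continuity put $f(\bar D)$ inside a closed convex subset of $\partial D$, and this subset is invariant.

\vskip3mm

{\bf Step 1.}

We choose a minimal invariant set and approximate $f$ by contractions.

As $\bar D$ is weakly compact, Zorn's lemma gives a minimal nonempty closed convex invariant set $M\subset\bar D$. By our assumption the convex invariant set $K=M\cap D$ is nonempty. The closure of a convex invariant set is again convex and invariant, so
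\begin{equation}\label{dense}
\mbox{each nonempty convex invariant subset of $K$ is dense in $M$.}
\end{equation}
Fix $a\in K$. Put $K_0=\{a\}$ and $K_{i+1}=\conv(K_i\cup f(K_i))$. Applying \eqref{dense} to $\bigcup_iK_i$, we see that $M$ is separable.

Define
$$f_n=\frac1n\,a+\Big(1-\frac1n\Big)f.$$
The set $f_n(D)$ lies at distance at least $\dist(a,\partial D)/n$ from $\partial D$, and $f_n(K)\subset K$. By Proposition \ref{basic}(v), $f_n$ has a fixed point $y_n\in K$. Put
$$h_n(p)=k(p,y_n)-k(a,y_n),\qquad p\in D.$$
These functions vanish at $a$, are $1$-Lipschitz for $k$, have convex sublevel sets and satisfy $h_n\circ f_n\le h_n$. If $A\subset D$ is $k$-bounded, then so is $f(A)$, and $\|f-f_n\|\le\diam D/n$. By Proposition \ref{basic}(iv) there are numbers $\varepsilon_n(A)\to0$ such that
\begin{equation}\label{almost}
k(f(p),f_n(p))\le\varepsilon_n(A),\qquad h_n(f(p))\le h_n(p)+\varepsilon_n(A),\qquad p\in A.
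\end{equation}

\vskip3mm

{\bf Step 2.}

We show that $k(a,y_n)\to\infty$.

Otherwise $(y_n)$ has a $k$-bounded subsequence $(v_j)$, and $k(f(v_j),v_j)\to0$ by \eqref{almost}. We may assume that $v_j$ converges weakly to some $x$. Since $M$ and closed $k$-balls are weakly closed, $x\in K$. We may also assume that $k(x,v_j)\to r$. Here $r>0$, as otherwise $f(x)=x$. Put $s=\tanh r$.

Let $\mathcal G$ be the family of all holomorphic $G\colon D\to D$ such that $G(x)\in K$ and $k(G(v_j),v_j)\to0$. It contains the identity, it is convex by Proposition \ref{basic}(iii), and $f\circ G\in\mathcal G$ whenever $G\in\mathcal G$. By \eqref{dense}, the set $\{G(x):G\in\mathcal G\}$ is dense in $K$. We claim that
\begin{equation}\label{claim}
k(G(x),x)\le r-\frac{s(1-s)}4,\qquad G\in\mathcal G.
\end{equation}
By density the same bound then holds for each $k(v_j,x)$, which contradicts $k(v_j,x)\to r$.

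To prove \eqref{claim}, choose $s_j\to s$ and holomorphic $\varphi_j\colon\Delta\to D$ with $\varphi_j(0)=x$ and $\varphi_j(s_j)=v_j$. Let $\varphi$ and $\psi$ be the weak limits of the discs $\varphi_j$ and $G\circ\varphi_j$ along the same free ultrafilter. Since $\|G(v_j)-v_j\|\to0$, it follows from \eqref{weak} that
$$\varphi(0)=\varphi(s)=x,\qquad\psi(0)=G(x),\qquad\psi(s)=x.$$
The mapping $G$ need not be weakly continuous, but the bounded linear operator $G'(x)$ is. Thus \eqref{weak} also gives
$$\psi'(0)=G'(x)\varphi'(0).$$
Let $u\colon D\to\Delta$ be holomorphic with $u(G(x))=0$. The function $u\circ G\circ\varphi$ vanishes at $0$ and at $s$, so by the Schwarz lemma
$$|(u\circ\psi)'(0)|=|(u\circ G\circ\varphi)'(0)|\le s.$$
Lemma \ref{schwarz} for $b=u\circ\psi$ yields $\omega(0,u(x))\le r-s(1-s)/4$. Taking the supremum over $u$ we obtain \eqref{claim}.

\vskip3mm

{\bf Step 3.}

We show that arbitrarily many of the sets
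$$C_n=\{p\in K: h_n(p)\le-1/2\}$$
have a common point, and that their indices may be taken from any given infinite set $I\subset\mathbb N$.

First we observe that
\begin{equation}\label{deep}
\begin{array}{c}
\mbox{for each $c>0$ there is a $k$-bounded sequence $(z_n)$ in $K$}\\
\mbox{with $h_n(z_n)\le-c$ for all large $n$.}
\end{array}
\end{equation}
Indeed, fix an integer $j\ge16c$ and put $z_n=2^{-j}a+(1-2^{-j})y_n$. Then $\dist(z_n,\partial D)\ge2^{-j}\dist(a,\partial D)$, so $(z_n)$ is $k$-bounded. The point $z_n$ arises from $a$ by taking the midpoint with $y_n$ successively $j$ times. By Lemma \ref{mid} and the convexity of $k$-balls,
$$k(z_n,y_n)\le\max\{k(a,y_n)-j/16,\,1\}.$$
Together with Step 2 this gives \eqref{deep}.

Now we prove the following statement by induction on $m$.

\begin{itemize}
\item[$(P_m)$] There are $m$-element sets $F_\nu\subset I$, $\nu\in\mathbb N$, with $\min F_\nu\to\infty$, and a $k$-bounded sequence $(p_\nu)$ in $K$, such that
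$$\limsup_{\nu\to\infty}\,\max_{n\in F_\nu}h_n(p_\nu)\le-1.$$
\end{itemize}

For $m=1$ it follows from \eqref{deep}. Assume $(P_m)$, and put $g_\nu=\max_{n\in F_\nu}h_n$ and $R=\sup_\nu k(a,p_\nu)$. Let $E$ be the set of all $z\in K$ for which there is a sequence $(q_\nu)$ in $K$ with
\begin{equation}\label{witness}
\sup_\nu k(z,q_\nu)\le R,\qquad\limsup_{\nu\to\infty}g_\nu(q_\nu)\le-1.
\end{equation}
Then $a\in E$. The set $E$ is convex, by Proposition \ref{basic}(iii) and because each $g_\nu$ has convex sublevel sets. It is also invariant. Indeed, if $(q_\nu)$ satisfies \eqref{witness} for $z$, then it is $k$-bounded, and since $\min F_\nu\to\infty$, \eqref{almost} shows that $(f(q_\nu))$ satisfies \eqref{witness} for $f(z)$. By \eqref{dense}, $E$ is dense in $K$.

Take $(z_n)$ from \eqref{deep} with $c=R+2$, and fix $n\in I$ so large that $h_n(z_n)\le-R-2$. Choose $z\in E$ with $k(z,z_n)\le1$, and a sequence $(q_\nu)$ satisfying \eqref{witness} for $z$. Then choose $\nu$ with $\min F_\nu>n$ and $g_\nu(q_\nu)\le-1+1/n$. Put
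$$F'_n=\{n\}\cup F_\nu,\qquad p'_n=q_\nu.$$
We have $k(z_n,p'_n)\le R+1$, so $h_n(p'_n)\le-1$ and
$$\max_{i\in F'_n}h_i(p'_n)\le-1+1/n.$$
As $n$ runs through the large elements of $I$, the points $p'_n$ form a $k$-bounded sequence, $|F'_n|=m+1$ and $\min F'_n=n\to\infty$. This proves $(P_{m+1})$.

Finally, for the sets and points in $(P_m)$ we have $p_\nu\in\bigcap_{n\in F_\nu}C_n$ for all large $\nu$, as required.

\vskip3mm

{\bf Step 4.}

We pass to a limit of the sets $C_n$ and use the continuity of $f$ on $\bar D$.

The sets $C_n$ are convex, and $y_n\in C_n$ for large $n$. By Step 3 and Lemma \ref{helly} there is an infinite $J\subset\mathbb N$ such that
$$W=\Big\{\xi\in M:\lim_{n\in J}\dist(\xi,C_n)=0\Big\}$$
is nonempty. It is closed and convex, since the functions $\dist(\cdot,C_n)$ are convex and $1$-Lipschitz. Let $\xi\in W$ and choose $p_n\in C_n$ with $p_n\to\xi$ along $J$. Since $h_n\circ f_n\le h_n$, we have $f_n(p_n)\in C_n$. Since $f$ is continuous at $\xi$, we have $f_n(p_n)\to f(\xi)$. Hence $W$ is invariant, and $W=M$ by minimality.

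In particular $a\in W$, so there are $p_n\in C_n$ with $p_n\to a$ along $J$. As $a\in D$, this gives $|h_n(p_n)|\le k(a,p_n)\to0$. But $h_n(p_n)\le-1/2$, and this contradiction proves that one of the two alternatives holds.

If $D$ is strictly convex, a nonempty convex invariant subset of $\partial D$ consists of one point, which is fixed. $\square$

\begin{rem}
The Banach--Saks property enters only through Lemma \ref{helly}. We do not know whether reflexivity alone suffices in Theorem \ref{main}.
\end{rem}

\begin{cor}{\bf (compare \cite{GSS} and \cite{HS2})}\label{balls}
Let $X$ be superreflexive, with a norm which is strictly convex or has the Kadec--Klee property. Then each continuous $f\colon\bar B\to\bar B$ which is holomorphic in $B$ has a fixed point. This applies to all uniformly convex spaces, in particular to $\ell_p$, $L_p(\mu)$ and the Schatten classes $S_p$ for $1<p<\infty$.
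\end{cor}

{\bf Proof.}
Only the Kadec--Klee case needs an argument. A closed convex subset of the sphere is weakly sequentially compact, hence compact in norm. So Schauder's theorem applies to the invariant set given by Theorem \ref{main}. $\square$

\begin{cor}{\bf (compare \cite{KS})}
Let $D=D_1\times\dots\times D_m$, where each $D_i$ is a bounded strictly convex domain in a superreflexive space. Then each continuous $f\colon\bar D\to\bar D$ which is holomorphic in $D$ has a fixed point.
\end{cor}

{\bf Proof.}
We use induction on $m$, the case $m=1$ being part of Theorem \ref{main}. By the same theorem we may assume that there is a nonempty convex invariant $M\subset\partial D$. Let $I$ be the set of those $i$ for which the $i$th projection of $M$ lies in $\partial D_i$. For $i\in I$ this projection is a single point $\xi_i$. If $I=\{1,\dots,m\}$, we are done.

Otherwise put $D'=\prod_{i\notin I}D_i$ and $\xi=(\xi_i)_{i\in I}$. For each $i\notin I$ choose a point of $M$ whose $i$th coordinate lies in $D_i$. The average of these points has the form $(\xi,z_0)\in M$ with $z_0\in D'$. Since $M\subset\partial D$, it follows that $I\ne\emptyset$.

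The mapping $g=f(\xi,\cdot)$ is continuous on the closure of $D'$. It is holomorphic in $D'$, being the bounded pointwise limit of the mappings $f(\xi^{(n)},\cdot)$, where $\xi^{(n)}\in\prod_{i\in I}D_i$ and $\xi^{(n)}\to\xi$. For $i\in I$ we have $g_i(z_0)=\xi_i$, so $g_i\equiv\xi_i$ by Proposition \ref{basic}(vi). By the induction hypothesis $(g_i)_{i\notin I}$ has a fixed point $z$, and $(\xi,z)$ is a fixed point of $f$. $\square$

\vskip3mm

For weakly uniformly convex norms, Lemma \ref{strict} replaces Steps 2--4 and the Banach--Saks property is not needed.

\begin{thm}\label{wur}
Let $X$ be reflexive with a weakly uniformly convex norm. Then each continuous $f\colon\bar B\to\bar B$ which is holomorphic in $B$ has a fixed point. Consequently, the norm of any separable reflexive space can be approximated, uniformly on bounded sets, by equivalent norms whose closed unit balls have this property.
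\end{thm}

{\bf Proof.}
Suppose that $f$ has no fixed point. Since $B$ is strictly convex, neither alternative of Theorem \ref{main} holds. Step 1 used only reflexivity, so we may keep its notation. Let $h$ be the pointwise limit of $(h_n)$ along a free ultrafilter. It is continuous and has convex sublevel sets, and $h\circ f\le h$ by \eqref{almost}. For each $q\in K$ the set $\{p\in K:h(p)\le h(q)\}$ is dense in $K$ by \eqref{dense}. Hence $h$ is constant on $K$. A subsequence of $(y_n)$ therefore satisfies the hypothesis of Lemma \ref{strict} with $x=a$ and $x'=f(a)$. So $f(a)=a$, a contradiction.

If $X$ is separable and reflexive, let $(\ell_j)$ be dense in the unit ball of $X^*$. For $\varepsilon>0$ consider the standard renorming
$$|x|^2=\|x\|^2+\varepsilon\sum_j2^{-j}|\ell_j(x)|^2.$$
It is weakly uniformly convex, because $2|x|^2+2|y|^2-|x+y|^2\ge\varepsilon2^{-j}|\ell_j(x-y)|^2$ for every $j$. $\square$

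\vskip3mm

Finally, in a uniformly convex space the boundary fixed point can be located. The following version of Wolff's theorem requires neither compactness nor an extension of $f$ to the sphere.

\begin{thm}{\bf (compare \cite{GR} for the Hilbert ball)}\label{wolff}
Let $X$ be uniformly convex and let $f\colon B\to B$ be holomorphic without fixed points. For $0<t<1$ let $z_t$ be the fixed point of $tf$. Then $z_t$ converges in norm, as $t\to1$, to a point $\xi$ with $\|\xi\|=1$. Each orbit of $f$ has a subsequence whose norms tend to $1$, and each such subsequence converges to $\xi$. If $f$ extends continuously to $\xi$, then $f(\xi)=\xi$.
\end{thm}

{\bf Proof.}
Fix $x\in B$ and put $x_j=f^j(x)$. Suppose that $(x_j)$ is $k$-bounded. The function $r(p)=\limsup_jk(p,x_j)$ then has convex, weakly compact sublevel sets, so it attains its minimum. If $p$ and $p'$ are minimizers, so is their midpoint $m$. Lemma \ref{strict}, applied along a subsequence with $k(m,x_j)\to r(m)$, gives $p=p'$. As $r\circ f\le r$, the minimizer is a fixed point, a contradiction.

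Hence $\|x_j\|\to1$ along some infinite set $J$. Let $J$ be any such set. For each $j$ we have $(tf)^j(x)\to x_j$ as $t\to1$, and $k((tf)^j(x),z_t)\le k(x,z_t)$. So there is $\tau_j\in(0,1)$ with
$$k(x_j,z_t)\le k(0,z_t)+k(0,x)+1,\qquad\tau_j\le t<1.$$
By Lemma \ref{visible}, $\sup_{\tau_j\le t<1}\|x_j-z_t\|\to0$ along $J$. Thus $z_t$ satisfies the Cauchy condition as $t\to1$, and its limit $\xi$ is also the limit of $(x_j)_{j\in J}$. In particular $\|\xi\|=1$. The last assertion follows from $f(z_t)=z_t/t$. $\square$

\vskip3mm

Subsequences cannot be avoided in Theorem \ref{wolff}: by an example of Stachura \cite{St}, whole orbits need not converge even in the Hilbert ball.

\end{document}
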